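\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{citedtheorem}{Theorem}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Cp{\mathbb{C}_p}
\def\Fb{\overline{\mathbb{F}}_p}
\def\Kb{\overline{K}}
\def\cO{\mathcal{O}}
\def\fL{\mathfrak{L}}
\def\fA{\mathfrak{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}

\title[Infinite fundamental groups above every curve]{Arithmetic surfaces with an infinite étale fundamental group above every curve of genus at least two}
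\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every curve of genus at least $2$ over a number field has a finite étale cover, defined over a finite extension, whose proper regular models have an infinite geometric étale fundamental group. For all but finitely many primes $p$, the cover can be chosen so that this group has an infinite pro-$p$ quotient. As a consequence, every curve of genus at least $2$ over $\Q$ with a rational point is the base of an infinite étale tower over $\Q$ in which the logarithmic conductor is at most linear in the genus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorem}
A \emph{curve} over a field is smooth, projective and geometrically connected. A \emph{model} is proper and flat. We write $\pi_1$ for the étale fundamental group and $G_K$ for the absolute Galois group of $K$.

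\begin{theorem}\label{main}
Let $C$ be a curve of genus at least $2$ over a number field $K$. Let $p$ be a prime such that $C$ has potentially good reduction at every place above $p$. There exist a finite extension $K'/K$, a curve $C'$ over $K'$ with a rational point and everywhere semistable reduction, and a finite étale morphism $C'\to C_{K'}$ with the following property. For every regular model $X$ of $C'$ over $\cO_{K'}$, there is a surjection
$$\pi_1(X)\twoheadrightarrow G$$
onto an infinite pro-$p$ group whose restriction to $\pi_1(C'_{\Kb})$ is still surjective.
\end{theorem}

The group $G$ contains a non-abelian free pro-$p$ group, and the cover $C'_{\Kb}\to C_{\Kb}$ is Galois with solvable group. The last clause of the theorem says that the resulting étale covers of $X$ have geometrically connected generic fibers, so they do not come from a class field tower of $K'$.

The condition on the genus is necessary. If $C$ has genus at most $1$, then so does $C'$. Any $G$ as above is then abelian, hence finite by the theorem of Katz and Lang \cite{KL}. Up to finite étale covers and finite extensions of the ground field, the genus alone therefore decides whether infinite geometric towers of arithmetic surfaces exist.

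The tower of generic fibers can be defined over the original field.

\begin{theorem}\label{conductor}
Let $C$ be a curve of genus at least $2$ over a number field $K$, with $C(K)\neq\emptyset$. There is a tower
$$\cdots\to C_2\to C_1\to C$$
of finite étale morphisms of curves over $K$, with $g(C_i)\to\infty$, such that all the $C_i$ have good reduction outside one finite set of places and semistable reduction over one finite extension of $K$. The conductor $\mathfrak N_i$ of the Jacobian of $C_i$ satisfies
$$\log \mathrm{N}_{K/\Q}(\mathfrak N_i)=O(g(C_i)).$$
\end{theorem}

\subsection{Some context}
Bost and Charles proved finiteness theorems for the fundamental groups of models of elliptic curves and of certain models of modular curves. They asked whether a regular arithmetic surface over $\Z$ with a section can have an infinite fundamental group \cite[Section 9.3.4]{BC}. Chenal \cite{Che} and, independently, Keller and Pagano \cite{KP} showed that it can.

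Both constructions start from a carefully chosen hyperelliptic curve of very large genus. Its Jacobian has rational $2$-torsion, it has few bad primes compared with its genus, and its reduction at $2$ is under control. Because of these features, the Galois action and the ramification at $2$ can be removed while keeping the Golod--Shafarevich inequality. Theorem \ref{main} shows that the phenomenon occurs above every curve of genus at least $2$.

We follow Chenal's plan of adding relations to the geometric pro-$p$ fundamental group $\Pi$. For an arbitrary curve there are two new difficulties.

The first is that the Galois image may need many more generators than $\Pi$. We therefore kill only the part of the outer Galois action of depth at least $k$, for $k$ large. If $\lambda$ is the growth rate of $\Pi$, there is room for about $\lambda^k/k$ relations of depth $k$. The surface relation causes a cancellation which leaves only $O(\lambda^k/k^2)$ independent outer automorphisms of that depth. The extra factor $1/k$ is enough.

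The second is wild ramification above $p$. At a place of good reduction, the local monodromy is all of $\Pi$. We pass to two successive abelian covers, whose stable reduction has many components of comparatively small genus. We then show that the monodromy near each component has growth rate strictly less than $\lambda$. Such subgroups can be made finite at a negligible cost.

\subsection{Related results}
The surfaces of \cite{Che,KP} have a section over $\Z$, and this section splits completely in the tower. Theorem \ref{main} requires an extension of the ground field and does not assert that a section splits.

Keller and Pagano also answer a question of Venkatesh by constructing curves over $\Q$ of unbounded genus $g$ and logarithmic conductor $O(g)$. Theorem \ref{conductor} gives such a sequence above every pointed curve of genus at least $2$. The passage from uniform semistability to the conductor bound is the same as theirs.

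A curve over $\overline\Q$ is called \emph{universal} if every curve is dominated by one of its finite étale covers. For a universal curve, the existence of an infinite tower with $p=2$ follows from \cite{Che,KP} by pullback. This applies to hyperelliptic curves, by Bogomolov--Tschinkel \cite{BT} and the recent preprint \cite{Univ}. To our knowledge, universality is open for general curves, and we do not use it.

Several tools come from earlier work. The description of automorphisms of surface groups by derivations is classical; see \cite{AK,Hain}. Making subgroups finite by adding deep relations is a standard technique \cite{EJ,HMR}, applied to tame inertia in \cite[Section 6]{Che}. Section \ref{sec:covers} rests on two theorems of Raynaud \cite{Ray82,Ray90}, and the count of torsion points on his theta divisor follows \cite{Ray82,Tam}. The use of shrinking domains in Section \ref{sec:local} is modeled on the Cartan--Serre and Kiehl finiteness arguments.

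\subsection{Organization of the article}
Section \ref{sec:groups} contains the group theory. Section \ref{sec:criterion} turns it into a criterion for a curve to carry an everywhere unramified tower. Section \ref{sec:covers} introduces a cover $Y$ of $C$, and Section \ref{sec:local} proves that $Y$ satisfies the criterion. Section \ref{sec:surfaces} constructs the covers of arithmetic surfaces and proves the two theorems.

\subsection{AI disclosure}
The proofs and the text of this paper were produced by an AI model.

\section{Golod--Shafarevich quotients of pro-$p$ surface groups}\label{sec:groups}

\subsection{The Golod--Shafarevich theorem}
Subgroups of profinite groups are closed, homomorphisms are continuous, and generation is understood topologically.

Let $\Pi$ be a finitely generated pro-$p$ group, and let $I$ be the augmentation ideal of $\F_p[[\Pi]]$. The Zassenhaus filtration is
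$$\Pi_k:=\{x\in\Pi:\ x-1\in I^k\}.$$
It consists of open characteristic subgroups and is compatible with surjections. The sum $\fL=\bigoplus_k\Pi_k/\Pi_{k+1}$ is a restricted Lie algebra generated in degree $1$, with restricted enveloping algebra $\bigoplus_k I^k/I^{k+1}$ \cite[Chapters 11--12]{DDMS}.

The \emph{depth} $\omega(x)$ is the supremum of the $k$ with $x\in\Pi_k$. For $0<t<1$, the \emph{weight} of a family $\Sigma$ of elements is
$$W_t(\Sigma):=\sum_{s\in\Sigma}t^{\omega(s)}.$$
A pro-$p$ group is \emph{Golod--Shafarevich} if it has a presentation with $d<\infty$ generators and a possibly infinite family $\Sigma$ of relators such that $1-dt+W_t(\Sigma)<0$ for some $0<t<1$. Here depths are computed in the free group.

\begin{citedtheorem}[Golod--Shafarevich, Vinberg, Zelmanov]
A Golod--Shafarevich pro-$p$ group is infinite and contains a non-abelian free pro-$p$ group.
\end{citedtheorem}

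See \cite{GS,Vin,Zel}, or the survey \cite{Ers}.

\subsection{Outer automorphisms of surface groups}
For the rest of this section, $\Pi$ is the pro-$p$ group with generators $a_1,b_1,\dots,a_h,b_h$ and relation $\prod_i[a_i,b_i]=1$, where $h\geq2$. Implied constants do not depend on $k$. One has \cite{Lab,MRT}
\begin{equation}\label{graded}
\bigoplus_k I^k/I^{k+1}=\F_p\langle A_1,B_1,\dots,A_h,B_h\rangle\Big/\Big(\sum_i[A_i,B_i]\Big),
\end{equation}
and the Hilbert series of this algebra is the inverse of
$$1-2ht+t^2=(1-\lambda t)(1-t/\lambda),\qquad \lambda:=h+\sqrt{h^2-1}>2h-1.$$
Since elements of depth $k$ lift to elements of depth $k$ in the free group, the quotient of $\Pi$ by the normal closure of a family $\Sigma$ is Golod--Shafarevich as soon as
\begin{equation}\label{GScondition}
(1-\lambda t)(1-t/\lambda)+W_t(\Sigma)<0.
\end{equation}

Put $l_k=\dim\fL_k$. The Hilbert series also equals $\prod_k\big((1-t^{pk})/(1-t^k)\big)^{l_k}$. Taking logarithms gives
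$$\sum_{j\mid k}jl_j-p\sum_{pj\mid k}jl_j=\lambda^k+\lambda^{-k}.$$
As $l_j\leq\dim I^j/I^{j+1}=O(\lambda^j)$, it follows that
\begin{equation}\label{lk}
l_k=\lambda^k/k+O(\lambda^{k/2}).
\end{equation}

For $k\geq1$, let $\Aut_k$ be the group of automorphisms of $\Pi$ that are trivial on $\Pi/\Pi_{k+1}$, and let $\Out_k$ be its image in $\Out(\Pi)$. These are open normal pro-$p$ subgroups. If $\alpha\in\Aut_k$, then $\alpha-1$ maps $I^j$ into $I^{j+k}$ for every $j$.

\begin{lemma}\label{outer}
The group $\Out_k/\Out_{k+1}$ is an $\F_p$-vector space of dimension $O(\lambda^k/k^2)$.
\end{lemma}

\begin{proof}
For $\alpha\in\Aut_k$, the operator $\alpha-1$ induces a derivation of degree $k$ of \eqref{graded}. It sends $A_i,B_i$ to elements $u_i,v_i$ of $\fL_{k+1}$. This embeds $\Aut_k/\Aut_{k+1}$ in the kernel of
$$\fL_{k+1}^{2h}\longrightarrow\fL_{k+2},\qquad (u_i,v_i)_i\longmapsto\sum_i\big([u_i,B_i]+[A_i,v_i]\big).$$
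The image of this map is $[\fL_1,\fL_{k+1}]$. Now $\fL$ is spanned by iterated brackets of elements of $\fL_1$ and by their $p^j$-th powers. So the cokernel has dimension $O(\lambda^{k/2})$.

The words that avoid the subword $A_1B_1$ form a basis of \eqref{graded}. Multiplication by $A_2$ or $B_2$, on either side, preserves this set of words. Hence an element of degree $k$ that commutes with $A_2$ is a multiple of $A_2^k$, and it is zero if it also commutes with $B_2$. Conjugation by $\Pi_k$ therefore gives a subspace of dimension $l_k$ of $\Aut_k/\Aut_{k+1}$.

By \eqref{lk} and the identity $2h\lambda=\lambda^2+1$, the dimension of $\Out_k/\Out_{k+1}$ is at most
$$2hl_{k+1}-l_{k+2}-l_k+O(\lambda^{k/2})=\lambda^k\Big(\frac{\lambda^2}{(k+1)(k+2)}-\frac1{k(k+1)}\Big)+O(\lambda^{k/2}).$$
This proves the lemma.
\end{proof}

\subsection{An invariant quotient}

\begin{definition}
A subgroup $D\subset\Pi$ is \emph{small} if there is $\mu<\lambda$ such that
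$$\log_p[D:D\cap\Pi_k]=O(\mu^k).$$
\end{definition}

Procyclic subgroups are small, and so are conjugates of small subgroups.

\begin{proposition}\label{quotient}
Let $\Gamma\subset\Out(\Pi)$ be a finitely generated subgroup, and let $D_1,\dots,D_s\subset\Pi$ be small subgroups. For every large enough $k$, there is a $\Gamma$-stable normal subgroup $R$ of $\Pi$ such that:
\begin{enumerate}
\item $D_i\cap\Pi_k\subset R\subset\Pi_k$ for all $i$;
\item $\Gamma_k:=\Gamma\cap\Out_k$ has trivial image in $\Out(\Pi/R)$;
\item $\Pi/R$ is Golod--Shafarevich.
\end{enumerate}
\end{proposition}

\begin{proof}
The pro-$p$ group $\Gamma_1$ is open in $\Gamma$, so it has a finite number $d$ of generators. Put $c_j=\dim\Gamma_j/\Gamma_{j+1}$. By Lemma \ref{outer}, the group $Q=\Gamma_1/\Gamma_k$ has order $p^m$ with
$$m=\sum_{j<k}c_j=O(\lambda^k/k^2).$$
By the Hochschild--Serre spectral sequence, passing from a $d$-generated $p$-group to a central extension by $\Z/p$ increases $\dim H^2(-,\F_p)$ by at most $d+1$. Hence $\dim H^2(Q,\F_p)\leq(d+1)m$, and any presentation of $Q$ on $d$ generators needs at most $d+(d+1)m$ relators. So $\Gamma_k$ is normally generated in $\Gamma_1$ by $r=O(\lambda^k/k^2)$ elements. Lift them to $\nu_1,\dots,\nu_r\in\Aut_k$.

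Lift bases of the spaces $\Gamma_j/\Gamma_{j+1}$, for $j<k$, to automorphisms $\alpha_1,\dots,\alpha_m$, with $\alpha_i\in\Aut_{j_i}$ and $j_1\leq\dots\leq j_m$. Let $\beta$ run through a fixed finite set of automorphisms representing $\Gamma/\Gamma_1$. The automorphisms
\begin{equation}\label{reps}
\alpha=\beta\alpha_1^{e_1}\cdots\alpha_m^{e_m},\qquad 0\leq e_i<p,
\end{equation}
represent $\Gamma/\Gamma_k$.

Let $\Sigma$ consist of
\begin{itemize}
\item the elements $\nu_i(x)x^{-1}$, where $x$ is one of the $2h$ generators of $\Pi$;
\item lifts to $D_i\cap\Pi_j$ of a basis of $(D_i\cap\Pi_j)/(D_i\cap\Pi_{j+1})$, for all $i$ and all $j\geq k$.
\end{itemize}
Define $R$ as the normal closure of the sets $\alpha(\Sigma)$, with $\alpha$ as in \eqref{reps}. Then (1) holds.

Modulo $R$, the automorphism $\alpha\nu_i\alpha^{-1}$ fixes the generators $\alpha(x)$ of $\Pi$. It therefore preserves $R$ and acts trivially on $\Pi/R$. The classes of these automorphisms generate $\Gamma_k$ as a normal subgroup of itself. Since $\Gamma_k$ is a pro-$p$ group, they generate $\Gamma_k$. Hence $\Gamma_k$ preserves $R$, and (2) holds. If $\alpha'$ lifts an element of $\Gamma$ and $\alpha$ is as in \eqref{reps}, then $\alpha'\alpha=\nu\alpha''$, where $\nu$ lifts an element of $\Gamma_k$ and $\alpha''$ is as in \eqref{reps}. Thus $\alpha'\alpha(\Sigma)\subset R$, and $R$ is $\Gamma$-stable.

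To prove (3), we choose better normal generators. The map $\partial_i(x):=\alpha_i(x)x^{-1}$ preserves $R$ and raises depth by at least $j_i$. The identity $\alpha_i(y)=\partial_i(y)y$ shows that $\alpha_i^e(x)$ lies in the subgroup generated by $x,\partial_i(x),\dots,\partial_i^e(x)$. So $R$ is normally generated by the family $\Sigma'$ of elements
$$\beta\,\partial_1^{e_1}\cdots\partial_m^{e_m}(y),\qquad y\in\Sigma,\quad 0\leq e_i<p.$$

Take $t=(1+1/k)/\lambda$. For large $k$ we have $t<1/2$, and $(\lambda t)^j\leq4$ for $j\leq k+1$. The first part of $\Sigma$ has weight at most $2hrt^{k+1}=O(k^{-2})$. The weight of the second part tends to $0$ exponentially with $k$, because the $D_i$ are small. Moreover,
$$\prod_{i=1}^m\frac1{1-t^{j_i}}\leq\exp\Big(2\sum_{j<k}c_jt^j\Big)=O(1),$$
since $c_jt^j=O(j^{-2})$ for $j<k$. Therefore $W_t(\Sigma')=O(k^{-2})$. On the other hand, $(1-\lambda t)(1-t/\lambda)\leq-1/(2k)$. So \eqref{GScondition} holds for $\Sigma'$ when $k$ is large.
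\end{proof}

\section{A criterion for an everywhere unramified tower}\label{sec:criterion}

\subsection{Local monodromy}
Let $Y$ be a curve of genus at least $2$ over a number field $K$, with a rational point. Then $\pi_1(Y)=\pi_1(Y_{\Kb})\rtimes G_K$, and every $G_K$-stable open subgroup of $\pi_1(Y_{\Kb})$ defines a finite étale cover of $Y$ by a curve over $K$ with a rational point. Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(Y_{\Kb})$.

Let $v$ be a place of $K$ above $p$, and choose an embedding $\Kb\to\Cp$ that induces $v$. Let $V$ be a connected compact analytic domain of the Berkovich curve $Y_{\Cp}^{\mathrm{an}}$. Its \emph{monodromy group} is the image in $\Pi$ of the profinite group that classifies finite étale covers of $V$. It is defined up to conjugacy.

\begin{definition}
The curve $Y$ has \emph{small local monodromy} at $v$ if $Y_{\Cp}^{\mathrm{an}}$ is covered by the interiors of finitely many connected compact analytic domains whose monodromy groups are small.
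\end{definition}

A quotient of the geometric fundamental group of a curve is said to be \emph{unramified} at a finite place $w$ of $\Kb$ if it factors through the specialization map to the fundamental group of the stable reduction at $w$.

\subsection{Construction of the tower}

\begin{proposition}\label{criterion}
Assume that $Y$ has small local monodromy at every place above $p$. For $k$ large enough, let $Y'\to Y$ be the cover defined by $\Pi_k$. There is a $G_K$-stable normal subgroup $R$ of $\Pi$, contained in $\Pi_k$, such that the quotient $N=\Pi_k/R$ of $\pi_1(Y'_{\Kb})$ has the following properties:
\begin{enumerate}
\item it contains a non-abelian free pro-$p$ group;
\item an open subgroup of $G_K$ acts on it by inner automorphisms;
\item it is unramified at every finite place of $\Kb$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ be the image of $G_K$ in $\Out(\Pi)$. By smooth proper specialization \cite{SGA1}, this representation is unramified outside $p$ and the places of bad reduction. The open subgroup $\Gamma_1$ is thus the Galois group of a pro-$p$ extension of a number field, unramified outside a finite set. Its Frattini quotient is finite by Hermite's theorem, so $\Gamma$ is finitely generated.

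Choose a place $w$ of $\Kb$ above each finite place of $K$. If $w\mid p$, take the small monodromy groups given by the hypothesis. If $w\nmid p$, take for each node of the stable reduction of $Y$ at $w$ an inertia subgroup of $\Pi$ at that node; it is procyclic. This gives finitely many small subgroups $D_i$, and we apply Proposition \ref{quotient}.

The group $N$ is open in the Golod--Shafarevich group $\Pi/R$, which gives (1). The preimage of $\Gamma_k$ in $G_K$ acts through $\Inn(\Pi/R)$, and the image of $N$ is open in this group. This gives (2).

For (3), let $U$ be an open normal subgroup of $\Pi$ with $R\subset U\subset\Pi_k$, and let $Y_U\to Y'_{\Kb}$ be the corresponding cover. Every conjugate $D$ of a $D_i$ satisfies
\begin{equation}\label{sameinertia}
D\cap U=D\cap\Pi_k.
\end{equation}

Suppose that $w\nmid p$. A Galois étale cover of degree prime to the residue characteristic extends to an admissible cover of stable models. This extension is étale away from the nodes, and the stabilizers of the points above a node are the images of its inertia subgroups \cite{Sai}. By \eqref{sameinertia}, the group $\Pi_k/U$ acts freely on the stable model of $Y_U$. Hence $Y_U\to Y'_{\Kb}$ is unramified at $w$.

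Suppose that $w\mid p$, and let $V$ be one of the chosen domains. By \eqref{sameinertia}, every connected component of the preimage of $V$ in $Y_U^{\mathrm{an}}$ maps isomorphically onto a connected component of its preimage in $Y'^{\,\mathrm{an}}$. So $Y_U^{\mathrm{an}}\to Y'^{\,\mathrm{an}}$ is a topological covering. A Berkovich curve retracts by deformation onto the dual graph of its stable reduction \cite[Chapter 4]{Ber}. The covering therefore comes from a covering of this graph, hence from a finite étale cover of the stable reduction.

We have proved (3) at the chosen places. Since $R$ is $G_K$-stable, it holds at all their conjugates.
\end{proof}

\section{Two abelian covers}\label{sec:covers}

Let $C$, $K$ and $p$ be as in Theorem \ref{main}, and let $g$ be the genus of $C$. Assume that $C$ has a rational point, and fix a prime $\ell\neq p$. For a power $n$ of $\ell$, consider
\begin{equation}\label{covers}
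Y\longrightarrow A\longrightarrow C.
\end{equation}
Here $A_{\Kb}$ is the maximal abelian étale cover of $C_{\Kb}$ of exponent $(p\ell)^3$, and $Y_{\Kb}$ is the maximal abelian étale cover of $A_{\Kb}$ of exponent $n$. They correspond to characteristic subgroups, so they descend to pointed curves over $K$.

In this section and the next, we fix a place $v\mid p$ and work over $p$-adic fields. Implied constants, and the constant $c$, which may change from line to line, depend only on $A$, $\ell$ and $v$. \emph{They do not depend on $n$.}

\subsection{The reduction of the first cover}
Let $\gamma$ be the genus of $A$, and let $\overline A$ be its geometric stable reduction. We have $\gamma>6^{12}$.

\begin{lemma}\label{tree}
The dual graph of $\overline A$ is a tree, and every component of $\overline A$ has genus at most $\gamma/20$.
\end{lemma}

The first assertion is a case of Raynaud's theorem on $p$-group covers \cite{Ray90}. We recall a proof.

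\begin{proof}
We work over a sufficiently large complete discretely valued field with residue field $\Fb$. Let $C^\ell\to C$ be the $\ell$-part of $A\to C$. It extends to a finite étale cover of smooth models. Let $\eta$ be the generic point of the special fiber of $C^\ell$.

Suppose that the dual graph is not a tree. Its first homology modulo $p$ defines a non-trivial topological cover $A'\to A$, which is Galois over $C^\ell$ with a $p$-group as Galois group. A decomposition group above $\eta$ is a proper subgroup, so it lies in a normal subgroup of index $p$. We obtain a connected cover of $C^\ell$ of degree $p$ that splits at $\eta$. By purity, it extends to an étale cover of the smooth model. The special fiber of this cover is disconnected, which is impossible.

A component $Z$ of $\overline A$ defines a valuation of the function field of $A$. Its center on the smooth model of $C^\ell$ is either a closed point or $\eta$. In the first case, $Z$ has at least $\ell^{6g}$ conjugates, because $\Gal(C^\ell/C)$ acts freely on the special fiber. So $g(Z)\leq\gamma/\ell^{6g}\leq\gamma/20$.

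In the second case, let $J\subset\Gal(A/C)$ be the inertia group of the valuation. By purity, $A/J\to C$ extends to an étale cover of the smooth model of $C$. The $p$-rank of the reduction of $C$ is at most $g$, so $|J|\geq p^{3g}\geq64$. The curve $Z$ is purely inseparable over the reduction of $A/J$, and so has the same genus. Thus $g(Z)=1+(\gamma-1)/|J|\leq\gamma/20$.
\end{proof}

\subsection{A model of the second cover}\label{model}
Put
$$\Delta:=H_1(A_{\Kb},\Z/n),\qquad\delta:=|\Delta|=n^{2\gamma},\qquad b:=\delta^{1/20}\geq n^2.$$
The genus $h$ of $Y$ is $\delta(\gamma-1)+1$. In particular, the growth rate of its pro-$p$ fundamental group satisfies $\lambda>\delta$.

Choose a finite extension $L_0$ of $K_v$, containing $\mu_p$, over which $A$ has a stable model $\mathcal A$. Enlarge it so that all components and nodes of $\overline A$ are rational, every component has a rational point that is not a node, and $G_{L_0}$ acts trivially on $H_1(A_{\Kb},\Z/\ell)$. This field does not depend on $n$.

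By Lemma \ref{tree}, we have $\Delta=\bigoplus_{Z_0}H_1(Z_0,\Z/n)$, where $Z_0$ runs through the components of $\overline A$. Frobenius acts on $\Delta$ with order dividing $n$. Over the unramified extension of $L_0$ of degree $n$, the geometric cover $Y\to A$ therefore comes from an étale $\Delta$-torsor $\mathcal Y\to\mathcal A$. After a further unramified extension of degree $n$, the fibers above the nodes and above the chosen rational points split completely.

Let $L$ be the resulting field, so that $[L:\Q_p]=O(b)$. Until the end of Section \ref{sec:local}, we use the $L$-structure on $Y$ given by $\mathcal Y$. This is harmless, since smallness of local monodromy is a geometric property. The geometric special fiber $\overline Y$ has the following properties.
\begin{itemize}
\item All its components and nodes are rational. Every component is smooth and has a rational point that is not a node.
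\item The components above $Z_0$ are permuted transitively by $\Delta$. Each is the maximal abelian étale cover of $Z_0$ of exponent $n$, of degree $n^{2g(Z_0)}\leq b$. Hence each has genus $O(b)$ and contains $O(b)$ nodes.
\item Every node has the same thickness as its image in $\overline A$.
\end{itemize}
We also recall that $G_L$ is generated by $[L:\Q_p]+2$ elements \cite[Theorem 7.4.1]{NSW}. Fix generators
\begin{equation}\label{generators}
\sigma_1,\dots,\sigma_d\in G_L,\qquad d=O(b).
\end{equation}

\subsection{The Galois action on homology}
The $p$-rank of a curve $Z$ over $\Fb$ is denoted by $r_p(Z)$.

\begin{lemma}[after Raynaud]\label{ordinary}
Let $Z_0$ be a fixed curve of genus $g_0$ over $\Fb$, and let $Z$ be its maximal abelian étale cover of exponent $n$. Then $g(Z)-r_p(Z)=O(n^{2g_0-1})$.
\end{lemma}

\begin{proof}
This is clear if $g_0\leq1$, so assume that $g_0\geq2$. By \cite[Théorème 4.1.1]{Ray82}, there is an effective divisor $\Theta\subset\Pic^0(Z_0)$ such that the Frobenius map
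$$H^1(Z_0,M)\to H^1(Z_0,M^{\otimes p})$$
is bijective for $M\notin\Theta$.

Fix a projective embedding of $\Pic^0(Z_0)$. A general one-dimensional linear section $E$ through the origin has no component in $[n](\Theta)$. Then $[n]^{-1}(E)$ contains all the $n$-torsion points and has no component in $\Theta$. So $\Theta$ contains at most $\Theta\cdot[n]^*E=n^{2g_0-2}\,\Theta\cdot E$ points of order dividing $n$.

We have $H^1(Z,\cO_Z)=\bigoplus H^1(Z_0,M)$, where $M$ runs through the $n$-torsion points. The orbits of $M\mapsto M^{\otimes p}$ have at most $n$ elements, and Frobenius is bijective on the sum over any orbit that avoids $\Theta$. The remaining summands have total dimension $O(n^{2g_0-1})$.
\end{proof}

Let $H=H_1(Y_{\overline L},\F_p)\otimes\Fb$. It is the direct sum of the eigenspaces $H_\chi$ for the characters $\chi:\Delta\to\Fb^\times$. Each $H_\chi$ is $G_L$-stable. It is the first homology of a local system of rank one on $A$, so $\dim H_\chi\leq2\gamma$.

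\begin{proposition}\label{algebra}
There is a set $B$ of characters of $\Delta$, with $|B|=O(\delta/n)$, such that the image $\fA'$ of $\Fb[G_L]$ in $\End\big(\bigoplus_{\chi\notin B}H_\chi\big)$ has dimension $O(b^3)$.
\end{proposition}

\begin{proof}
By duality, we may prove the same statement for $H^1=H^1(Y_{\overline L},\Fb)$. Specialization gives an unramified submodule $U=H^1(\overline Y,\Fb)$ of $H^1$. If $\mathcal G$ is the dual graph of $\overline Y$, there is an exact sequence
$$0\to H^1(\mathcal G,\Fb)\to U\to\bigoplus_ZH^1(Z,\Fb)\to0,$$
where $Z$ runs through the components of $\overline Y$. There are $\delta/n^{2g(Z_0)}$ components above $Z_0$, so Lemma \ref{ordinary} gives
$$h-\dim U=\sum_Z\big(g(Z)-r_p(Z)\big)=O(\delta/n).$$
Artin--Schreier theory gives $H^2(\overline Y,\F_p)=0$, so $U$ is isotropic for the cup product. Hence $U^\perp/U$ has dimension $O(\delta/n)$. Let $B$ be the set of characters that occur in it.

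Since $\mu_p\subset L$, we have $H^1/U^\perp\simeq U^\vee$ as Galois modules. For $\chi\notin B$, this gives an exact sequence
$$0\to U_\chi\to H^1_\chi\to(U^\vee)_\chi\to0.$$
Frobenius acts trivially on $H^1(\mathcal G,\Fb)$, and the components above a given $Z_0$ are isomorphic over the residue field of $L$. So the minimal polynomial of Frobenius on $U\oplus U^\vee$ has degree $O(b)$. It follows that $\fA'$ has an ideal $\mathfrak J$ with $\mathfrak J^2=0$ and $\dim\fA'/\mathfrak J=O(b)$.

Lift a basis of $\fA'/\mathfrak J$ to elements $e_j$ whose span $E$ contains $1$. Write $\sigma_ie_j\in E+r_{ij}$ with $r_{ij}\in\mathfrak J$. Since $\mathfrak J^2=0$, we have $\fA'r_{ij}=Er_{ij}$. The space $E+\sum_{i,j}Er_{ij}$ contains $1$ and is stable under left multiplication by the generators \eqref{generators}. It is therefore equal to $\fA'$, and its dimension is $O(b^3)$.
\end{proof}

\section{The local monodromy above $p$}\label{sec:local}

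We keep the notation of Section \ref{sec:covers}. Our goal is the following statement.

\begin{proposition}\label{small}
If $n$ is large enough, then $Y$ has small local monodromy at $v$.
\end{proposition}

Normalize the valuation by $v(p)=1$, and fix a component $Z$ of $\overline Y$. The formal fiber at a node $e$ of $\overline Y$ lying on $Z$ is an open annulus $\{0<v(z_e)<\tau_e\}$ over $L$. We choose $z_e$ so that $v(z_e)\to0$ on the side of $Z$. The thicknesses $\tau_e$ are bounded below independently of $n$.

For a rational number $\rho\in[2/3,1)$, let $V_\rho$ be the union of the tube of $Z$ minus the nodes and of the sets $\{0<v(z_e)\leq\rho\tau_e\}$. It is a geometrically connected compact analytic domain defined over $L$. As $Z$ varies, the interiors of the domains $V_{2/3}$ cover $Y^{\mathrm{an}}$.

Choose a base point in $Y(L)$ that reduces to a point of $Z$ other than a node. Then $G_L$ acts on the geometric pro-$p$ fundamental group $\Pi$ of $Y$, and preserves the monodromy group $D_\rho$ of $V_{\rho,\Cp}$. We must show that $D_{2/3}$ is small. We first bound its abelian quotients, then find generators up to the action of $G_L$, and finally estimate the effect of this action.

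\subsection{Restriction to a smaller domain}

\begin{lemma}\label{restriction}
Let $2/3\leq\rho'<\rho<1$. Let $L'/L$ be a finite extension, and let $\psi:G_{L'}\to\Fb^\times$ be a character. The image of the restriction map
$$\Hom_{G_{L'}}(D_\rho,\Fb(\psi))\longrightarrow\Hom(D_{\rho'},\Fb)$$
has dimension at most $cb\,[L':\Q_p]/(\rho-\rho')$.
\end{lemma}

\begin{proof}
Let $L''/L'$ be the extension cut out by $\psi$. Its Galois group $\Xi$ is cyclic of order prime to $p$. A $G_{L''}$-invariant homomorphism $D_\rho\to\F_p$ extends to $D_\rho\rtimes G_{L''}$, so it comes from a $\Z/p$-torsor on $V_{\rho,L''}$. Let $P$ be the image of $\Hom_{G_{L''}}(D_\rho,\F_p)$ in $H^1(V_{\rho',\Cp},\F_p)$. It is enough to bound the multiplicity of each character of $\Xi$ in $P\otimes\Fb$.

Let $S_e$ be the circle $\{v(z_e)=\rho'\tau_e\}$, and consider
\begin{equation}\label{circles}
P\longrightarrow\bigoplus_eH^1(S_{e,\Cp},\F_p).
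\end{equation}
Gluing the discs $\{v(z_e)\geq\rho'\tau_e\}$ to $V_{\rho',\Cp}$ along these circles gives a smooth proper curve of genus $g(Z)$; see \cite{vdP}. A torsor that is trivial on every circle extends to this curve. By GAGA, the kernel of \eqref{circles} has dimension at most $2g(Z)=O(b)$.

There are $O(b)$ circles. Fix one, and write $z=z_e$, $r=\rho'\tau_e$ and $\varepsilon=(\rho-\rho')\tau_e$. The annulus $\{r-\varepsilon\leq v(z)\leq r+\varepsilon\}$ over $L''$ lies in $V_{\rho,L''}$ and has trivial Picard group. Since $\mu_p\subset L$, its $\Z/p$-torsors are given by $p$-th roots of units. Every unit has the form $az^m(1+f)$, where $a\in L''^\times$ and $f=\sum_ia_iz^i$ has supremum norm less than $1$. Let $W$ be the group of the elements $1+f$. The constant $a$ is a $p$-th power in $\Cp$. So the image of $P$ in $H^1(S_{e,\Cp},\F_p)$ is contained in the subspace generated by the class of $z$ and the image of $W$.

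The condition on $f$ says that
\begin{equation}\label{decay}
v(a_i)+ir>|i|\varepsilon\qquad\text{for all }i\in\Z.
\end{equation}
Filter $W$ by the valuation $\min_i(v(a_i)+ir)$ of $f$ on $S_e$. If this valuation is greater than $2\geq p/(p-1)$, then $1+f$ is a $p$-th power on $S_e$. By \eqref{decay}, only the indices $|i|<2/\varepsilon$ contribute to the graded pieces of degree at most $2$. Taking leading terms shows that the sum of these pieces embeds $\Xi$-equivariantly in the associated graded module of
$$\bigoplus_{|i|<2/\varepsilon}\mathfrak a_i/p^2\mathfrak a_i,\qquad\mathfrak a_i:=\{a\in L'':\ v(a)+ir>0\}.$$
By the normal basis theorem, and because $p\nmid|\Xi|$, every character of $\Xi$ has multiplicity $[L':\Q_p]$ in $(\mathfrak a_i/p\mathfrak a_i)\otimes_{\F_p}\Fb$. Each circle therefore contributes a multiplicity of at most
$$1+2(4/\varepsilon+1)[L':\Q_p].$$
Summing over the circles proves the lemma.
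\end{proof}

\subsection{Generators up to the Galois action}

\begin{lemma}\label{fewgenerators}
There are sets $S_k\subset\Pi_k$, for $k\geq1$, with $|S_k|\leq b^2c^k$, such that $D_{2/3}$ is contained in the subgroup generated by the $G_L$-conjugates of $\bigcup_kS_k$.
\end{lemma}

\begin{proof}
The $G_L$-module $(\Pi_k/\Pi_{k+1})\otimes\Fb$ is a subquotient of $H^{\otimes k}$, which is a direct sum of modules of dimension at most $(2\gamma)^k$. Its Loewy length and the dimensions of its simple constituents are therefore at most $(2\gamma)^k$. Refine the Zassenhaus filtration to a $G_L$-stable central series
$$\Pi=N_0\supset N_1\supset N_2\supset\cdots$$
with semisimple quotients and at most $(2\gamma)^k$ steps between $\Pi_k$ and $\Pi_{k+1}$. We say that these steps have level $k$. Put $\rho_0=11/12$, and put $\rho_{j+1}=\rho_j-\frac14(4\gamma)^{-k}$ if the step $N_j\supset N_{j+1}$ has level $k$. Then $\rho_j\geq2/3$ for all $j$.

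We construct increasing $G_L$-stable subgroups $E_j$ with $D_{\rho_j}\subset E_jN_j$, starting from $E_0=1$. Suppose that $E_j$ is given and that the next step has level $k$. Put $N'=(E_j\cap N_j)N_{j+1}$. Since the series is central,
$$E_jN_j/N'=(E_jN'/N')\times(N_j/N').$$
The second projection is a $G_L$-equivariant homomorphism $f:D_{\rho_j}\to N_j/N'$. Let $M=f(D_{\rho_{j+1}})$. Lift a minimal set of generators of the $\F_p[G_L]$-module $M$ to $N_j$, and put these lifts in $S_k$. Let $E_{j+1}$ be generated by $E_j$ and their $G_L$-conjugates. Then $D_{\rho_{j+1}}\subset E_{j+1}N_{j+1}$.

Since $M$ is semisimple, its number of generators is at most the largest multiplicity of a simple module $M_0$ in $M\otimes\Fb$. Wild inertia acts trivially on $M_0$, so the action of inertia is diagonalizable. The stabilizer $G_{L'}$ of one of its eigenspaces has index at most $\dim M_0\leq(2\gamma)^k$, and acts on that eigenspace through an abelian group. Hence $M_0$ has a one-dimensional $G_{L'}$-quotient $\Fb(\psi)$. The multiplicity of $M_0$ is at most $\dim\Hom_{G_{L'}}(M,\Fb(\psi))$.

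The module $M$ is a direct summand of $N_j/N'$. So every such homomorphism, viewed on $D_{\rho_{j+1}}$, extends equivariantly to $D_{\rho_j}$. By Lemma \ref{restriction}, the multiplicity is $O\big(b^2(2\gamma)^k(4\gamma)^k\big)$. There are at most $(2\gamma)^k$ steps of level $k$, which gives the bound on $|S_k|$.

Finally, if $E$ is the subgroup generated by all the $E_j$, then $D_{2/3}\subset\bigcap_jEN_j=E$.
\end{proof}

\subsection{Proof of Proposition \ref{small}}
We enclose the image of $D_{2/3}$ in a subalgebra of the truncated group algebra, and bound its dimension by counting labelled forests.

\subsubsection{Equivariant lifts}
The geometric fundamental group of $A$ has a quotient that is an extension of $\Delta$ by $\Pi$. The group $G_L$ acts on this extension, trivially on $\Delta$. By the Schur--Zassenhaus theorem, the extension splits, and any two splittings are conjugate under $\Pi$. Fix one, so that $\Delta$ acts on $\Pi$. For each generator $\sigma_i$ in \eqref{generators}, there is $w_i\in\Pi$ such that
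$$\sigma_i':x\longmapsto w_i\sigma_i(x)w_i^{-1}$$
commutes with $\Delta$. Add the $w_i$ to $S_1$. The bounds of Lemma \ref{fewgenerators} remain valid with a larger $c$.

Fix $k\geq1$. Let
$$\Lambda=\big(\F_p[[\Pi]]/I^{k+1}\big)\otimes\Fb,\qquad T=\bigoplus_{j=0}^kH^{\otimes j},$$
where $T$ is the truncated tensor algebra. Since $H=(I/I^2)\otimes\Fb$ and $p\nmid\delta$, there is a $\Delta$-equivariant section $H\to I\Lambda$. It induces an equivariant surjection of algebras $T\to\Lambda$. Each $\sigma'_i$ lifts to an equivariant algebra endomorphism $\widetilde\sigma_i$ of $T$, with components
$$\sigma_{i,m}:H\to H^{\otimes m},\qquad m\geq1.$$
The map $\sigma_{i,1}$ is the action of $\sigma_i$ on $H$. It belongs to the algebra
$$\fA:=\fA'\times\prod_{\chi\in B}\End(H_\chi)\subset\End(H),$$
where $\fA'$ and $B$ are given by Proposition \ref{algebra}. This algebra commutes with $\Delta$.

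For $s\in S_j$, lift $s-1$ to an element $\sum_{m\geq j}s_m$ of $T$, with $s_m\in H^{\otimes m}$. For each $m$, this produces at most $b^2c^m$ tensors $s_m$.

\subsubsection{Labelled forests}
Consider planar rooted forests in which each root has at least one child, and each other vertex is a leaf or has at least two children. Label them as follows:
\begin{itemize}
\item a root with $m$ children carries one of the tensors $s_m$;
\item any other vertex with $m\geq2$ children carries one of the maps $\sigma_{i,m}$;
\item every edge carries an element of $\fA$.
\end{itemize}
Applying these maps from the roots down to the leaves, and taking the tensor product over the trees, gives an element of $H^{\otimes j}$, where $j$ is the number of leaves. Let $T'_j$ be the span of these elements, and put $T'_0=\Fb$.

The space $T'=\bigoplus_{j\leq k}T'_j$ is a subalgebra of $T$ and contains the lifts of the elements $s-1$. It is stable under $\widetilde\sigma_i$: at each leaf, the component $\sigma_{i,1}$ changes the label of the last edge, and any other component creates a new vertex.

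The image $\Lambda'$ of $T'$ in $\Lambda$ is thus a subalgebra that contains the images of the sets $S_j$ and is stable under the $\sigma'_i$. It contains $w_i$, and also $w_i^{-1}$, because it is finite-dimensional. So it is stable under the $\sigma_i$, hence under $G_L$. By Lemma \ref{fewgenerators}, it contains the image of $D:=D_{2/3}$. Since $x\mapsto x-1$ embeds $\Pi_j/\Pi_{j+1}$ in $I^j/I^{j+1}$, we obtain
\begin{equation}\label{indexbound}
\log_p[D:D\cap\Pi_{k+1}]\leq\dim\Lambda'\leq\sum_{j=0}^k\dim T'_j.
\end{equation}

\subsubsection{The dimension count}
We claim that
\begin{equation}\label{forestbound}
\dim T'_j\leq\big(c\,\delta/\sqrt n\big)^j,
\end{equation}
with $c$ independent of $j$, $k$ and $n$.

By multilinearity, we may assume that each edge $e$ carries either an element of a fixed basis of $\fA'$, or an element of a fixed basis of $\End(H_{\chi_e})$ for some $\chi_e\in B$. In the second case, call $e$ \emph{special}. A forest with $j$ leaves has at most $j$ roots, at most $j$ other vertices that are not leaves, and at most $2j$ edges. So there are at most $c^j$ choices for its shape together with its set of special edges. Fix such a choice, and let $T''$ be the span of the corresponding tensors.

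Number the leaves from $1$ to $j$. The leaves below an edge $e$ form an interval $\{u_e+1,\dots,v_e\}$. All the maps below $e$ commute with $\Delta$. Hence a forest tensor can have a non-zero component in $H_{\chi_1}\otimes\dots\otimes H_{\chi_j}$ only if
\begin{equation}\label{conservation}
\xi_{v_e}\xi_{u_e}^{-1}=\chi_e\quad\text{for every special }e,\qquad\text{where }\xi_i:=\chi_1\cdots\chi_i,\quad\xi_0:=1.
\end{equation}
Form the graph on $\{0,\dots,j\}$ with one edge $\{u_e,v_e\}$ for each special $e$. Choose a maximal set of its edges that contains no cycle, and let $q\leq j$ be its cardinality. We bound $\dim T''$ in two ways.

First, there are $|B|^q\delta^{j-q}$ sequences $(\xi_1,\dots,\xi_j)$ for which the $q$ chosen ratios lie in $B$. By \eqref{conservation},
\begin{equation}\label{first}
\dim T''\leq(2\gamma)^j|B|^q\delta^{j-q}\leq(c\delta)^jn^{-q}.
\end{equation}

Second, we count the labellings that give a non-zero tensor. By \eqref{conservation}, the characters $\chi_e$ of the $q$ chosen edges determine those of all the special edges. This leaves at most $\delta^q$ choices for the characters. Once they are fixed, each of the at most $2j$ edges has $O(b^3)$ possible labels. The roots have at most $j$ children in total, so there are at most $(cb^2)^j$ ways to label them. There are at most $(cb)^j$ ways to label the other vertices. Therefore
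\begin{equation}\label{second}
\dim T''\leq\delta^q(cb^9)^j.
\end{equation}

If $q\geq j/2$, then \eqref{first} gives $\dim T''\leq(c\delta/\sqrt n)^j$. If $q<j/2$, then \eqref{second} gives the same bound, because $\delta^{1/2}b^9=\delta/b\leq\delta/\sqrt n$. This proves \eqref{forestbound}.

For $n$ large enough, \eqref{indexbound} and \eqref{forestbound} give
$$\log_p[D:D\cap\Pi_{k+1}]\leq\sum_{j=0}^k\delta^j\qquad\text{for all }k.$$
Since $\delta<\lambda$, the group $D$ is small. None of the constants depends on the component $Z$, so Proposition \ref{small} follows. \qed

\section{The arithmetic surfaces}\label{sec:surfaces}

\subsection{Proof of Theorem \ref{main}}
After a finite extension of $K$, we may assume that $C$ has a rational point. There are finitely many places above $p$. By Proposition \ref{small}, we can choose $n$ so that the curve $Y$ of \eqref{covers} has small local monodromy at all of them. Let $C'=Y'$ and $N=\Pi_k/R$ be given by Proposition \ref{criterion}. Geometrically, $C'\to C$ is defined by a characteristic subgroup with solvable quotient.

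Choose a finite extension $K'/K$ such that $C'$ has a stable model $\mathcal C'$ over $\cO_{K'}$ and $G_{K'}$ acts on $N$ by inner automorphisms. Conjugation gives a homomorphism
$$\theta:\pi_1(C'_{K'})\longrightarrow G:=\Inn(N),$$
which is surjective on the geometric fundamental group. A non-abelian free pro-$p$ subgroup of $N$ has trivial center, so it embeds in $G$. In particular, $G$ is infinite.

Let $\cO$ be the strict henselization of $\cO_{K'}$ at a maximal ideal, and let $F$ be its fraction field. By properness, $\pi_1(\mathcal C'_{\cO})$ is the fundamental group of the geometric special fiber. Since $N$ is unramified, the surjection $\pi_1(C'_{\Kb})\to N$ extends to a homomorphism
\begin{equation}\label{extension}
\varphi:\pi_1(C'_F)\longrightarrow\pi_1(\mathcal C'_{\cO})\longrightarrow N.
\end{equation}
An element $x$ of $\pi_1(C'_F)$ then acts on $N$ as conjugation by $\varphi(x)$. So the restriction of $\theta$ to $\pi_1(C'_F)$ factors through $\pi_1(\mathcal C'_{\cO})$.

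Consider the normalization of $\mathcal C'$ in the cover defined by a finite quotient of $G$. Normalization commutes with base change to $\cO$, so this normalization is étale above every maximal ideal of $\cO_{K'}$. It is also étale on the generic fiber. Hence $\theta$ factors through $\pi_1(\mathcal C')$.

Every regular model $X$ dominates the minimal regular model, and therefore $\mathcal C'$. The composite $\pi_1(X)\to\pi_1(\mathcal C')\to G$ is the required quotient. \qed

\subsection{Proof of Theorem \ref{conductor}}
Choose a prime $p$ above which $C$ has good reduction. Since $C(K)\neq\emptyset$, the curves $Y$ and $C'$ above are defined over $K$, and $R$ is $G_K$-stable. Let $C_i\to C'$ be the cover over $K$ defined by the $G_K$-stable open subgroup $\Pi_{k+i}R$. Its degree tends to infinity with $i$, because $N$ is infinite.

Let $\cO$ be the strict henselization at a finite place of $K$ or $K'$ at which $C'$ has stable reduction, and let $F$ be its fraction field. The rational point of $C'$ extends to a section over $\cO$. So the homomorphism $\varphi$ of \eqref{extension} is trivial on the corresponding copy of $G_F$. It follows that $C_{i,F}$ is the cover defined by $\varphi^{-1}(\Pi_{k+i}R/R)$. It therefore extends to a finite étale cover of the stable model of $C'_F$.

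Consequently, every $C_i$ has good reduction at each place of $K$ where $C'$ does, and has semistable reduction over $K'$.

Let $v$ be one of the finitely many remaining places of $K$. Choose $u_v>0$ so that the ramification groups at $v$ with upper index greater than $u_v$ fix $K'$. Consider a Tate module of the Jacobian of $C_i$ at a prime not divisible by $v$. These ramification groups act on it unipotently and through a finite quotient, hence trivially. The conductor exponent at $v$ is thus at most $2g(C_i)(1+u_v)$. Summing over $v$ gives $\log\mathrm N_{K/\Q}(\mathfrak N_i)=O(g(C_i))$. \qed

\end{document}
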